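\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{exs}[thm]{Examples}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Card}{\operatorname{Card}}
\newcommand{\Bad}{\mathrm{Bad}}

\title[Discontinuous cocycles over rotations]{Ergodicity of discontinuous cocycles over rotations in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a centered piecewise smooth real function on $\T^\rho$ whose gradient has non-zero mean generates an ergodic cocycle over every ergodic rotation. Chevallier and Conze had obtained this on $\T^2$ for discontinuities parallel to the axes, under conditions of bad approximation on the rotation and on the discontinuities. For almost every rotation, we also prove ergodicity for cocycles with values in $\R^d$, and for step cocycles such as those defined by a convex set or by finitely many polytopes.
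\end{abstract}

\maketitle
\tableofcontents

\section*{\bf Introduction}

Consider the torus $X=\T^\rho$, $\rho\ge1$, with its Haar measure $\mu$, and a rotation $T:x\mapsto x+\alpha$. We suppose that $T$ is ergodic, that is, that $\alpha$ is totally irrational: $1,\alpha_1,\dots,\alpha_\rho$ satisfy no linear relation over $\Q$. A measurable function $\Phi:X\to\R^d$ defines a cocycle and a skew product,
$$\Phi_n(x)=\sum_{k=0}^{n-1}\Phi(T^kx),\qquad \tilde T(x,z)=(Tx,z+\Phi(x)).$$
The cocycle is called recurrent, or ergodic, when $\tilde T$ is conservative, or ergodic, for the product of $\mu$ and Lebesgue measure.

On the circle the main tool is the Denjoy--Koksma inequality. It underlies the results of Oren \cite{Or83} on intervals, and the theorem of Pask \cite{Pa90} that a centered piecewise $C^1$ function whose derivative has non-zero integral is ergodic over every irrational rotation.

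For $\rho\ge2$ this inequality fails, and a centered cocycle with values in $\R^2$ may be transient \cite{Yo80,ChCo09}. Ergodicity was known for special families, for instance for some products of one-dimensional step cocycles \cite{CoFr11}; see \cite[Section 3]{CC} for others. The work closest to ours is that of Chevallier and Conze \cite{CC}. On $\T^2$, for discontinuities parallel to the axes, they prove ergodicity of real cocycles with $\int\partial_1\varphi\,d\mu\neq0$, and of recurrent $\R^2$-valued cocycles with invertible mean derivative \cite[Theorems 3.5 and 3.9]{CC}. One coordinate of $\alpha$ in the first case, and both in the second, must be badly approximable, so these rotations form a null set. The discontinuities are subject to a further Diophantine condition. For the triangle $\Delta_0=\{0\le x_1<x_2<1\}$ their method does not apply, and they obtain ergodicity of compact extensions \cite[Theorem 4.3]{CC}. The case of polyhedra is also among the problems raised by Dolgopyat and Fayad (see the discussion around Question 35 in \cite{DoFa}).

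Our results are the following.
\begin{itemize}
\item A centered piecewise smooth real function with $\int\nabla\varphi\,d\mu\ne0$ is ergodic over {\it every} ergodic rotation of $\T^\rho$. The discontinuities may be curved, and there is no arithmetic condition (Theorem \ref{main}).
\item A centered piecewise smooth function with values in $\R^d$ and mean derivative of rank $d$ is ergodic if its sums grow like $O(n^\gamma)$ with $\gamma<1/d$. This holds for almost every $\alpha$ if $d\le2$ or if the function is polyhedral (Theorem \ref{vector}).
\item For almost every $\alpha$, a centered step function is ergodic in the closed group generated by its values. The level sets may be polytopes for any $d$, and any sets with boundary of upper box dimension less than $\rho$ for $d\le2$ (Theorem \ref{step}).
\item The non-compact extension defined by $\Delta_0$ is ergodic under the hypothesis on $\alpha$ of \cite[Theorem 4.3]{CC} (Theorem \ref{triangle}).
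\end{itemize}
Theorem \ref{main} needs a H\"older condition in $L^1$, whereas \cite[Theorem 3.5]{CC} allows functions which are merely continuous in $x_2$. Proposition \ref{bad} covers those functions too, without the condition on the discontinuities. For $d\ge2$ we do not decide whether recurrence alone suffices for an arbitrary $\alpha$.

As in \cite{CC}, essential values are produced by moving the initial point of a returning orbit by about $1/N$, where $N$ is the return time. The use of returns at times comparable to $N$, together with a nearby orbit which crosses a single discontinuity, is due to Chaika and Robertson \cite{ChRo} for interval exchanges, following Ratner \cite{Ra83}. Our main new ingredient, in Section \ref{rec}, is a lower bound for the mass of these returns which is {\it uniform in the target set}. It allows us to discard the orbits which pass too near the discontinuities, and so replaces the Diophantine conditions. It is obtained by summing entropy increments over dyadic scales, a device familiar in fractal geometry (cf. \cite{HoSh}).

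\section{\bf Preliminaries}

From now on $\Phi:X\to\R^d$ is a bounded centered Borel function, written $\varphi$ when $d=1$. The cocycle is extended to $n\in\Z$ by $\Phi_{-n}=-\Phi_n\circ T^{-n}$. We write $|\cdot|$ for the supremum norm, $e_1,\dots,e_\rho$ for the canonical basis of $\R^\rho$, and $\|t\|$ for the distance from $t$ to $\Z$. The set of badly approximable real numbers is denoted by $\Bad$.

\subsection{Essential values}

Suppose for a moment that the cocycle takes its values in a locally compact second countable abelian group $G$. An element $g\in G$ is an essential value if, for each neighborhood $V$ of $g$ and each set $B$ of positive measure, $\mu(B\cap T^{-n}B\cap\{\Phi_n\in V\})>0$ for some $n\in\Z$. Let $\EE(\Phi)$ be the set of these elements. We use three classical facts.
\begin{itemize}
\item[(F1)] $\EE(\Phi)$ is the closed subgroup of the periods common to all measurable $\tilde T$-invariant functions on $X\times G$. So the skew product is ergodic if and only if $\EE(\Phi)=G$ \cite[Theorem 5.2]{Sch77}.
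\item[(F2)] If $K$ is compact and disjoint from $\EE(\Phi)$, some set $B$ of positive measure satisfies $\mu(B\cap T^{-n}B\cap\{\Phi_n\in K\})=0$ for all $n$ \cite[Proposition 3.8]{Sch77}.
\item[(F3)] A centered integrable real cocycle is recurrent \cite{At76}.
\end{itemize}
We return to $\R^d$ and put
$$H=\EE(\Phi),\qquad |z|_H=\inf_{g\in H}|z-g|.$$

\begin{lem}\label{gap}
a) For $0<\kappa<R$ there is a Borel set $B$ of positive measure such that $|\Phi_n(x)|_H\notin[\kappa,R]$ whenever $x\in B$ and $T^nx\in B$.

b) If $\R\lambda\not\subset H$, there are $a,t_0>0$ such that $|t\lambda|_H=a|t|$ for $|t|\le t_0$.
\end{lem}
\begin{proof}
a) By (F1), the invariant functions on $X\times\R^d$ are the lifts of those on $X\times(\R^d/H)$. Hence $\Phi \bmod H$ has no essential value other than $0$. Apply (F2) in $\R^d/H$ to the compact set $\{\kappa\le|z|_H\le R\}$, and remove a null set from $B$.

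b) The largest vector subspace contained in $H$ is open in $H$. Near the origin, $|z|_H$ is therefore the distance from $z$ to this subspace.
\end{proof}

\subsection{Growth of the ergodic sums}

\begin{definition}
$\Phi$ is {\it H\"older in mean}, with exponent $s\in(0,1]$, if $\|\Phi(\cdot+u)-\Phi\|_1\le C|u|^s$ for all $u\in\R^\rho$.

$\Phi$ is {\it polyhedral} if it is a finite sum of functions $f1_P$, where $P\subset[0,1]^\rho$ is a convex polytope and $f$ is of class $C^k$ on $\R^\rho$ for an integer $k>\rho/2$.
\end{definition}

Polyhedral functions and indicators of convex sets are H\"older in mean with $s=1$. The indicator of a set whose boundary has upper box dimension less than $\rho$ is H\"older in mean for some $s>0$.

We will use the growth condition
\begin{equation}\tag{G}\label{G}
\|\Phi_n\|_1=O(n^\gamma)\quad\text{for some }\gamma\in[0,1/d).
\end{equation}
The next lemma is proved in the appendix by standard Fourier estimates. For polygons in $\T^2$ it is already in \cite{ChCo09,CC}.

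\begin{lem}\label{growth}
Condition \eqref{G} holds for almost every $\alpha$ in each of these cases:

a) $d=1$;

b) $\Phi$ is H\"older in mean with exponent $s$ and $d(\rho-s)<2\rho$, an inequality which always holds for $d\le2$;

c) $\Phi$ is polyhedral.
\end{lem}

\section{\bf About recurrence at macroscopic times}\label{rec}

\subsection{Overlap and entropy}

Let $B\subset X$ be a Borel set of positive measure and let $\theta\in(0,1]$. Put $Y=B\times[0,\theta)^d$. Let $\nu$ be the product of $\mu$ and Lebesgue measure, normalized by $\nu(Y)=1$. For an interval $I$ of integers, let $S_I=\sum_{k\in I}1_Y\circ\tilde T^k$. We define the {\it overlap} at scale $N$ by
$$w_N=w_N(B,\theta)=\frac1N\int\min\bigl(S_{[0,N)},S_{[N,2N)}\bigr)\,d\nu\ \in[0,1].$$
It is the proportion of the visits to $Y$ during $[0,N)$ which can be matched with a visit of the same orbit during $[N,2N)$. The property that we need is
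\begin{equation}\tag{R}\label{R}
\text{there is $c>0$ such that }\limsup_{N}w_N(B,\theta)\ge c\ \text{ for all $B$ and $\theta$.}
\end{equation}

For $1\le\Lambda\le\infty$, put $\ell(a)=\log\min(a,\Lambda)$ and, with $0\cdot\ell(0)=0$,
$$\eta_\Lambda(N)=\frac1N\int S_{[0,N)}\,\ell\bigl(S_{[0,N)}\bigr)\,d\nu .$$

\begin{lem}\label{incr}
We have $\eta_\Lambda(1)=0$ and $\eta_\Lambda(2N)-\eta_\Lambda(N)\le\sqrt{2w_N}$.
\end{lem}
\begin{proof}
The first assertion is clear. Let $a=S_{[0,N)}$ and $b=S_{[N,2N)}=a\circ\tilde T^N$. As $\log(1+t)\le\sqrt t$,
$$(a+b)\ell(a+b)-a\ell(a)-b\ell(b)\le a\log(1+b/a)+b\log(1+a/b)\le2\sqrt{ab},$$
and the left side vanishes if $ab=0$. Its integral is $2N(\eta_\Lambda(2N)-\eta_\Lambda(N))$. Finally $ab\le(a+b)\min(a,b)$, so the Cauchy--Schwarz inequality gives $\int\sqrt{ab}\,d\nu\le(2N)^{1/2}(Nw_N)^{1/2}$.
\end{proof}

\subsection{Cocycles of slow growth}

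\begin{prop}\label{slow}
Under \eqref{G}, for all $B$ and $\theta$,
$$\liminf_{n\to\infty}\frac1n\sum_{j<n}w_{2^j}\ge\frac{(1-d\gamma)^2}{5}.$$
In particular \eqref{R} holds.
\end{prop}
\begin{proof}
Let $\gamma<\gamma'<1/d$ and $A=X\times\{|z|\le N^{\gamma'}+1\}$, so that $\nu(A)=O(N^{d\gamma'})$. Uniformly in $0\le k<N$,
$$\nu(\tilde T^{-k}Y\setminus A)\le\mu(|\Phi_k|>N^{\gamma'})/\mu(B)=o(1).$$
Hence $m=\int_AS_{[0,N)}\,d\nu=N(1-o(1))$. The function $a\log a$ is convex, and non-negative on the integers. By Jensen's inequality on $A$,
$$\eta_\infty(N)\ge\frac mN\log\frac m{\nu(A)}\ge(1-d\gamma'-o(1))\log N.$$
Lemma \ref{incr} now gives $\frac1n\sum_{j<n}\sqrt{2w_{2^j}}\ge(1-d\gamma')\log2-o(1)$. Apply the Cauchy--Schwarz inequality, let $\gamma'\to\gamma$, and note that $(\log2)^2/2>1/5$.
\end{proof}

\subsection{Real cocycles over an arbitrary rotation}

For a Liouville vector $\alpha$, condition \eqref{G} may fail even for $d=1$. We then use the truncated entropy. It increases from $0$ to $\log\Lambda$, and we show that almost all of this increase takes place on $O(\log\Lambda)$ dyadic scales.

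\begin{prop}\label{all}
If $\varphi:X\to\R$ is H\"older in mean, then \eqref{R} holds for every totally irrational $\alpha$. The constant $c$ depends only on $\rho$ and on the exponent $s$.
\end{prop}
\begin{proof}
We may suppose $s<1$. Fix $B$ and $\theta$. Let $\Lambda$ be a large power of $2$, and write $\eta=\eta_\Lambda$. The constants $C$ below may depend on $\varphi,B,\theta$, but not on $\Lambda$.

\smallskip
{\it 1) Comparison with local times.} For $M\le\infty$, let $\zeta(M)=\int_Y\ell(S_{[-M,M]})\,d\nu$. By invariance of $\nu$,
$$\eta(N)=\frac1N\sum_{m=0}^{N-1}\int_Y\ell\bigl(S_{[-m,N-m)}\bigr)\,d\nu.$$
Therefore
\begin{equation}\label{etazeta}
(1-2M/N)\,\zeta(M)\le\eta(N)\le\zeta(N).
\end{equation}
By (F3), $\zeta(\infty)=\log\Lambda$. So $\eta(N)$ tends to $\log\Lambda$, which we denote by $\eta(\infty)$.

\smallskip
{\it 2) The active scales.} Let $D=\lceil\Lambda^{3/s}\rceil$, and let $P$ be the Fej\'er mean of $\varphi$ of degree $D$ in each variable. It is centered, its coefficients are bounded by $\|\varphi\|_1$, and $\|\varphi-P\|_1\le CD^{-s}\le C\Lambda^{-3}$. By the maximal ergodic inequality for $T$ and $T^{-1}$, the set
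$$\Omega=\Bigl\{x:\ \sup_{n\ne0}\frac{|\varphi_n(x)-P_n(x)|}{|n|}>\Lambda^{-2}\Bigr\}$$
has measure at most $C/\Lambda$.

Let $\Gamma=D^\rho\Lambda^2$. Call $t>0$ {\it resonant} if $\Gamma^{-1}<t\|h\cdot\alpha\|<\Gamma$ for some $h\in\Z^\rho$ with $0<|h|\le D$. By Lemma \ref{divisors}, the resonant numbers lie in a union $\mathcal R$ of at most $\rho+1$ intervals $[t_i,\Lambda^bt_i]$, where $b$ depends only on $\rho$ and $s$.

Call an integer $j\ge0$ {\it active} if $2^j<\Lambda^3$ or if $[2^j\Lambda^{-3},2^{j+1}]$ meets $\mathcal R$. There are at most $C_0\log\Lambda$ active integers, with $C_0=C_0(\rho,s)$. The other integers form at most $\rho+2$ runs $j_1\le j<j_2$, with $j_2=\infty$ for the last one.

\smallskip
{\it 3) The entropy is almost constant on a run.} We claim that, for each run,
\begin{equation}\label{run}
\eta(2^{j_2})-\eta(2^{j_1})\le C\Lambda^{-1}\log\Lambda .
\end{equation}
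Put $N_1=2^{j_1}\Lambda^{-3}$, $M=N_1\Lambda^2$ and $N_2=2^{j_2}$. The interval $[N_1,N_2]$ contains no resonant number. So each frequency $h\neq 0$ of $P$ satisfies either $t\|h\cdot\alpha\|\le\Gamma^{-1}$ on the whole interval, or $t\|h\cdot\alpha\|\ge\Gamma$ on the whole interval. The average of $e^{2\pi ikh\cdot\alpha}$ over $0\le k<t$, or over $-t\le k<0$, is $1+O(\Gamma^{-1})$ in the first case and $O(\Gamma^{-1})$ in the second. Let $v$ be the sum of the terms of $P$ of the first kind. Since $P$ has $O(D^\rho)$ terms,
\begin{equation}\label{linear}
\Bigl|\frac{\varphi_n(x)}n-v(x)\Bigr|\le C\Lambda^{-2}\qquad\text{for }x\notin\Omega,\ N_1\le|n|\le N_2.
\end{equation}

Let $W$ be the set of $y=(x,z)\in Y$ such that $x\notin\Omega$ and
$$\ell\bigl(S_{[-N_2,N_2]}(y)\bigr)>\ell\bigl(S_{[-M,M]}(y)\bigr).$$
Such a point satisfies $S_{[-M,M]}(y)<\Lambda$, and it returns to $Y$ at some time $n$ with $M<|n|\le N_2$. Then $|\varphi_n(x)|\le1$, and \eqref{linear} gives $|v(x)|\le C\Lambda^{-2}$. Using \eqref{linear} again for $N_1\le k\le M$, and the boundedness of $\varphi$ for $k<N_1$, we obtain
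$$|\varphi_k(x)|\le CN_1\qquad(0\le k\le M).$$
Thus the sets $\tilde T^kW$, $0\le k<M$, lie in a strip of $\nu$-measure at most $CN_1$. No point belongs to $\Lambda$ of them, because $W\subset Y$ and $S_{[-M,M]}<\Lambda$ on $W$. It follows that $M\nu(W)\le C\Lambda N_1$, that is, $\nu(W)\le C/\Lambda$. Hence
$$\zeta(N_2)-\zeta(M)\le\Bigl(\nu(W)+\frac{\mu(\Omega)}{\mu(B)}\Bigr)\log\Lambda\le C\Lambda^{-1}\log\Lambda.$$
By \eqref{etazeta}, $\eta(2^{j_2})\le\zeta(N_2)$ and $\eta(2^{j_1})\ge(1-2/\Lambda)\zeta(M)$. This proves \eqref{run}.

\smallskip
{\it 4) Conclusion.} Suppose that $w_{2^j}\le w$ for all $j\ge j_0$. We bound the increments of $\eta$ by Lemma \ref{incr} at the active integers, and by \eqref{run} on the runs:
$$\log\Lambda=\eta(\infty)-\eta(1)\le\sqrt2\,j_0+\sqrt{2w}\,C_0\log\Lambda+C\Lambda^{-1}\log\Lambda.$$
Letting $\Lambda\to\infty$ gives $w\ge1/(2C_0^2)$.
\end{proof}

\subsection{An upper bound for the overlap}

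The next lemma shows that the overlap is small if a small translation moves most orbits apart modulo $H$. For $m<m'$, put
$$D_{m,m'}(x,u)=\sum_{k=m}^{m'-1}\bigl(\Phi(T^kx+u)-\Phi(T^kx)\bigr).$$

\begin{lem}\label{compare}
Let $\delta\in(0,1)$ and $0<\kappa<R$. Let $U_N\subset\R^\rho$ be finite sets of bounded cardinality with $\max_{u\in U_N}|u|\to0$. Let $\Sigma_N$ be the set of $x$ such that, for all integers $0\le m<(1-\delta)N$ and $N\le m'<2N$, some $u\in U_N$ satisfies
$$\kappa\le|D_{m,m'}(x,u)|_H\le R.$$
Then there are $B$ and $\theta$ such that $w_N(B,\theta)\le\delta+\mu(X\setminus\Sigma_N)+o(1)$.
\end{lem}
\begin{proof}
Take $\theta=\min(\kappa/2,1)$, and let $B$ be given by Lemma \ref{gap} for the interval $[\kappa/2,R+\kappa]$. Let $Z(x)$ be the set of $k\in[0,2N)$ such that $T^kx\in B$ and
$$(1-\delta)N\le k<N\qquad\text{or}\qquad T^kx+u\notin B\ \text{ for some }u\in U_N.$$

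Let $x\in\Sigma_N$ and $z\in\R^d$. Suppose that $(x,z)$ visits $Y$ at two times $m\in[0,N)$ and $m'\in[N,2N)$, neither of them in $Z(x)$. Then $m<(1-\delta)N$ and $|\Phi_{m'-m}(T^mx)|<\theta$. Choose $u$ as in the definition of $\Sigma_N$, and let $x'=T^mx+u$. Both $x'$ and $T^{m'-m}x'$ are in $B$, while
$$\Phi_{m'-m}(x')=\Phi_{m'-m}(T^mx)+D_{m,m'}(x,u)$$
lies at a distance between $\kappa/2$ and $R+\kappa$ from $H$. This contradicts the choice of $B$. Therefore
$$\min\bigl(S_{[0,N)},S_{[N,2N)}\bigr)(x,z)\le\sum_{k\in Z(x)}1_Y(\tilde T^k(x,z))\qquad(x\in\Sigma_N).$$
For $x\notin\Sigma_N$ we bound the minimum by $S_{[0,N)}$. Integrating in $z$ and then in $x$, we get
$$\mu(B)\,w_N\le\frac1N\int\Card Z(x)\,d\mu+\int_{X\setminus\Sigma_N}\frac1N\sum_{k<N}1_B\circ T^k\,d\mu.$$
The first term is at most $\delta\mu(B)+2\sum_{u\in U_N}\mu(B\setminus(B-u))=\delta\mu(B)+o(1)$, by continuity of translation in $L^1$. The second is $\mu(B)\mu(X\setminus\Sigma_N)+o(1)$, by the mean ergodic theorem.
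\end{proof}

\section{\bf Ergodic cocycles with non-zero mean derivative}

\subsection{The classes $\PP_i$ and $\PP$}

\begin{definition}
$\PP_i$ is the class of bounded centered functions $\Phi$ with the following properties. On almost every circle parallel to $e_i$, $\Phi$ is piecewise absolutely continuous with finitely many discontinuities. Their number is an integrable function of the circle, and the pointwise derivative $\partial_i\Phi$ is integrable on $X$. We put
$$\lambda_i(\Phi)=\int_X\partial_i\Phi\,d\mu\in\R^d,\qquad \PP=\PP_1\cap\dots\cap\PP_\rho.$$
\end{definition}

Let $\Phi\in\PP_i$, and let $A$ be the mean number of discontinuities on a circle. For $t>0$,
\begin{equation}\label{ftc}
\Phi(x+te_i)-\Phi(x)=\int_0^t\partial_i\Phi(x+re_i)\,dr
\end{equation}
outside a set of measure at most $At$. In particular, the functions of $\PP$ are H\"older in mean with $s=1$.

\begin{exs}
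a) Cut $X$ into finitely many domains with Lipschitz boundaries. A centered function which is Lipschitz on each domain belongs to $\PP$. Indeed, by the area formula, the number of points in which a circle parallel to $e_i$ meets the boundaries is integrable.

b) The classes $\mathcal F_1$ and $\mathcal F_2$ of \cite{CC} are contained in $\PP_1$ and $\PP$ respectively.
\end{exs}

\begin{prop}\label{shear}
If $\Phi\in\PP_i$ satisfies \eqref{R}, then $\R\lambda_i(\Phi)\subset\EE(\Phi)$.
\end{prop}
\begin{proof}
Write $g=\partial_i\Phi$ and $\lambda=\lambda_i(\Phi)$. Suppose that $\R\lambda\not\subset H$, and take $a,t_0$ from Lemma \ref{gap}. With $c$ as in \eqref{R}, choose $\delta\in(0,1)$ and $\tau\in(0,t_0/2)$ such that $\delta+2A\tau<c$. Let $u_N=\tau e_i/N$.

Outside a set of $x$ of measure at most $2A\tau$, formula \eqref{ftc} with $t=\tau/N$ holds at all the points $T^kx$, $0\le k<2N$. For these $x$ and all $0\le m<m'<2N$,
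$$\Bigl|D_{m,m'}(x,u_N)-\frac{m'-m}N\,\tau\lambda\Bigr|\le2\int_0^{\tau/N}G_N(x+re_i)\,dr,$$
where $G_N=\max_{0\le n\le2N}|g_n-n\lambda|$. We have $\|G_N\|_1=o(N)$, because $g-\lambda$ is a limit in $L^1$ of coboundaries of bounded functions. So the right side tends to $0$ in $L^1$.

If $m<(1-\delta)N$ and $m'\ge N$, the distance from $\frac{m'-m}N\tau\lambda$ to $H$ lies between $a\delta\tau$ and $2a\tau$. Apply Lemma \ref{compare} with $U_N=\{u_N\}$, $\kappa=a\delta\tau/2$ and $R=3a\tau$. We have just seen that $\mu(X\setminus\Sigma_N)\le2A\tau+o(1)$. Hence $\limsup w_N\le\delta+2A\tau<c$ for some $B$ and $\theta$, contrary to \eqref{R}.
\end{proof}

\subsection{Ergodicity for real cocycles}

\begin{thm}\label{main}
Let $\varphi\in\PP_i$ be real valued and H\"older in mean, with $\lambda_i(\varphi)\ne0$. Then the cocycle $(\varphi_n)$ is ergodic for every totally irrational $\alpha\in\T^\rho$.

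In particular, this holds for every real $\varphi\in\PP$ such that $\int_X\nabla\varphi\,d\mu\neq0$.
\end{thm}
\begin{proof}
Proposition \ref{all} gives \eqref{R}. Then $\EE(\varphi)=\R$ by Proposition \ref{shear}, and (F1) applies.
\end{proof}

For example, $\{x_1\}\{x_2\}-\frac14$ is ergodic over every ergodic rotation of $\T^2$. So is the function obtained by centering $x_11_Q(x)$, where $Q$ is a disc in the unit square. The hypothesis on the mean derivative cannot simply be dropped, since trigonometric polynomials of zero mean are coboundaries.

\subsection{Ergodicity for cocycles with values in $\R^d$}

\begin{thm}\label{vector}
Let $\Phi\in\PP$ be such that $\lambda_1(\Phi),\dots,\lambda_\rho(\Phi)$ span $\R^d$.

A) The cocycle is ergodic for every totally irrational $\alpha$ satisfying \eqref{G}.

B) If $d\le2$, or if $\Phi$ is polyhedral, it is ergodic for almost every $\alpha$.

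C) Let $\rho=d=2$. Suppose that the unit square is cut into finitely many triangles, inside each of which $\Phi$ has bounded continuous derivatives of orders $1$ and $2$. Then the set of $\alpha$ for which the cocycle is not ergodic has Hausdorff dimension at most $5/3$.
\end{thm}
\begin{proof}
A) By Propositions \ref{slow} and \ref{shear}, the group $\EE(\Phi)$ contains all the lines $\R\lambda_i(\Phi)$. So it is $\R^d$.

B) This follows from A) and Lemma \ref{growth}.

C) Let $1<t<2$. It is shown in \cite[Propositions 2.6, 2.7 and the proof of Theorem 2.5]{CC} that such a function satisfies $\|\Phi_n\|_2^2=O(n^{2-t})$ for $\alpha$ outside a set of dimension at most $(3t+2)/(t+2)$. This bound implies \eqref{G}. The vectors which are not totally irrational form a set of dimension $1$. Apply A) and let $t\to1$.
\end{proof}

\subsection{Badly approximable rotations}

If $\alpha_i\in\Bad$ and the discontinuities are parallel to the coordinate hyperplanes, recurrence is enough. The proof is a one-dimensional variant of the density argument of \cite{CC}.

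\begin{prop}\label{bad}
Let $\Phi\in\PP_i$ be recurrent, with $\partial_i\Phi$ Riemann integrable. Suppose that its discontinuities along the circles parallel to $e_i$ occur at finitely many values of $x_i$. If $\alpha_i\in\Bad$, then $\R\lambda_i(\Phi)\subset\EE(\Phi)$.
\end{prop}
\begin{proof}
Suppose not, and take $a,t_0$ from Lemma \ref{gap} for $\lambda=\lambda_i(\Phi)$. For almost every $x$, consider $f(t)=\Phi_n(x+te_i/n)$ on $[0,t_0]$. The points $k\alpha_i$, $0\le k<n$, are $b/n$-separated for some $b>0$. So $f$ has at most $r$ discontinuities, with $r$ independent of $x$ and $n$. By unique ergodicity, $f'=\lambda+o(1)$ uniformly as $n\to\infty$.

It follows that $|f(t)-f(0)|\le R$ for a constant $R$. Moreover, on some interval of length $4l=t_0/(r+1)$, we have $f(t)-f(t')=(t-t')\lambda+o(1)$. Let $\kappa=al/2$; we may suppose $R>\kappa$. For large $n$, the part of this interval where $|f|_H<\kappa$ has diameter at most $2l$. Thus, if $|\Phi_n(x)|\le1$, we have $\kappa\le|f(t)|_H\le R+1$ on a set of $t$ of measure at least $2l$.

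Let $B$ be given by Lemma \ref{gap} for $[\kappa,R+1]$. By the Lebesgue density theorem on the circles, there are $n_0$ and $B'\subset B$ of positive measure such that
$$\mathrm{Leb}\{t\in[0,t_0]:\ y+te_i/n\notin B\}<l\qquad(y\in B',\ n\ge n_0).$$
By recurrence, for some arbitrarily large $n$, a set of positive measure of $x\in B'\cap T^{-n}B'$ satisfies $|\Phi_n(x)|\le1$. For such an $x$ there is $t$ such that $x'=x+te_i/n$ and $T^nx'$ are in $B$ and $\kappa\le|\Phi_n(x')|_H\le R+1$. This is a contradiction.
\end{proof}

\begin{rem}
Thus Theorems 3.5 and 3.9 A) of \cite{CC} hold for the whole classes $\mathcal F_1$ and $\mathcal F_2$ with no condition on the positions of the discontinuities. Also, by Lemma \ref{growth} a) and Propositions \ref{slow} and \ref{shear}, the H\"older condition in Theorem \ref{main} is not needed for almost every $\alpha$.
\end{rem}

\section{\bf Ergodicity of step cocycles and the triangle $\Delta_0$}

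In this section $\Phi$ takes its values in a finite set $V\subset\R^d$, each value on a set of positive measure. Let $G$ and $G_0$ be the closed subgroups generated by $V$ and by $V-V$. We consider $\tilde T$ on $X\times G$, with Haar measure on $G$.

\subsection{Isolated jumps}

Fix an equivalence relation $\sim$ on $V$ with at least two classes, numbers $\delta\in(0,1)$ and $K\ge1$, and an integer $J\ge1$. Let $I_N$ be the set of integers in $[(1-\delta)N,N)$. For each $N$, suppose that we are given points $u_0=0,u_1,\dots,u_J$ of $\R^\rho$, which tend to $0$ as $N\to\infty$.

For $x\in X$, we say that the index $k$ {\it changes at step $j$} if
$$\Phi(T^kx+u_{j-1})\not\sim\Phi(T^kx+u_j).$$
We call $x$ {\it good at scale $N$} if the following two conditions hold.
\begin{itemize}
\item[(i)] At some step exactly one index of $[0,2N)$ changes, and this index is in $I_N$.
\item[(ii)] At most $K$ indices of $[0,2N)$ change at one or more steps.
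\end{itemize}

\begin{lem}\label{jump}
If $\sim$ is congruence modulo $H$, there are $B$ and $\theta$ such that
$$w_N(B,\theta)\le\delta+\mu\{x\text{ not good at scale }N\}+o(1).$$
\end{lem}
\begin{proof}
Let $2\kappa>0$ be the minimum of $|v-v'|_H$ over the pairs $v\not\sim v'$ in $V$. Let $x$ be good, let $j$ be the step in (i), and let $0\le m<(1-\delta)N$ and $N\le m'<2N$. Since $I_N\subset[m,m')$,
$$|D_{m,m'}(x,u_j)-D_{m,m'}(x,u_{j-1})|_H\ge2\kappa.$$
So one of these two sums is at distance at least $\kappa$ from $H$. By (ii), both are at distance at most $2K\|\Phi\|_\infty$ from $H$. Now apply Lemma \ref{compare} with $U_N=\{u_0,\dots,u_J\}$.
\end{proof}

\begin{lem}\label{quot}
Let $v\in V$. The group $G/G_0$ is compact. Suppose that $V-V\subset H$, and that $\chi(v)\neq e^{2\pi ih\cdot\alpha}$ for all characters $\chi$ of $G/G_0$ and all $h\in\Z^\rho\setminus\{0\}$. Then $\tilde T$ is ergodic on $X\times G$.
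\end{lem}
\begin{proof}
As $\Phi$ is centered, $v=\sum_{v'\in V}\mu(\Phi=v')(v-v')$. So $G$ lies in the linear span of $G_0$, and $G/G_0$ is compact. By (F1), the invariant functions come from $X\times(G/G_0)$, where $\tilde T$ acts as the rotation by $(\alpha,v)$. The class of $v$ generates a dense subgroup of $G/G_0$. Hence no non-trivial character of $X\times(G/G_0)$ equals $1$ at $(\alpha,v)$, and this rotation is ergodic.
\end{proof}

\subsection{Ergodicity for almost every rotation}

\begin{thm}\label{step}
Let $\Phi:\T^\rho\to\R^d$ be centered, with finitely many values, and H\"older in mean with exponent $s$. Then $\tilde T$ is ergodic on $\T^\rho\times G$ for almost every $\alpha$ satisfying \eqref{G}.

In particular, it is ergodic for almost every $\alpha$ if $d\le2$, if $d(\rho-s)<2\rho$, or if the level sets of $\Phi$ are finite unions of polytopes.
\end{thm}
\begin{proof}
The second assertion follows from the first and Lemma \ref{growth}. The dual of $G/G_0$ is countable, so the arithmetic hypothesis of Lemma \ref{quot} holds for almost every $\alpha$. It remains to prove that $V-V\subset H$.

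There are finitely many equivalence relations on $V$. Fix one of them, $\sim$, with at least two classes. It suffices to show that, for almost every $\alpha$ satisfying \eqref{G}, it is not congruence modulo $H=H(\alpha)$.

\smallskip
{\it 1) Choice of the steps.} The class of $\Phi(x)$ is not almost everywhere constant. So for some $i$ the function
$$\omega(t)=\mu\{x:\ \Phi(x+te_i)\not\sim\Phi(x)\}$$
is not identically zero. It is continuous, $1$-periodic and subadditive, and $\omega(t)\le C|t|^s$. For small $\beta>0$, let $t(\beta)$ be the least $t>0$ with $\omega(t)=\beta$. Then $t(\beta)$ decreases to $0$ with $\beta$, we have $\omega\le\beta$ on $[0,t(\beta)]$, and $(\beta/C)^{1/s}\le t(\beta)\le1$.

Fix $\delta\in(0,1)$ and $L=2^q\ge2\delta^{-2}$. Given $J$, call a large integer $N=2^n$ {\it regular} if $t(L/N)\le J\,t(1/(LN))$. The numbers $\log t(2^{q-n})-\log t(2^{-q-n})$ are non-negative. Their sum over $n\le n_1$ telescopes, and is at most $2qn_1(\log2)/s+O(1)$. We can therefore choose $J$ so that the set of $n$ for which $2^n$ is not regular has upper density at most $\delta$.

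For regular $N$, put $u_j=\frac jJ\,t(L/N)\,e_i$. Then
\begin{equation}\label{steps}
\omega(|u_J|)=\frac LN,\qquad\omega(|u_j-u_{j-1}|)\le\frac1{LN}.
\end{equation}
For the other $N$ put $u_j=0$. Finally let $K=2J/\delta$. None of these choices depends on $\alpha$.

\smallskip
{\it 2) Most points are good.} Let $(x,\alpha)$ be uniformly distributed on $X\times X$. The points $x+k\alpha$ are uniformly distributed and pairwise independent, since $(x,\alpha)\mapsto(x+k\alpha,x+k'\alpha)$ is a surjective endomorphism for $k\ne k'$. Let $N$ be regular and large, so that $\delta N/2\le\Card I_N\le\delta N$.

Call $k\in I_N$ {\it marked} if $\Phi(T^kx+u_J)\not\sim\Phi(T^kx)$. The number of marked indices has mean at least $\delta L/2\ge1/\delta$, and its variance is at most its mean. By Chebyshev's inequality, it is zero with probability at most $\delta$.

A marked index $k$ changes at some step. The first such step, $j(k)$, depends only on $T^kx$. By pairwise independence and \eqref{steps}, the probability that there are a marked $k$ and an index $k'\ne k$ in $[0,2N)$ which changes at step $j(k)$ is at most
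$$\delta N\cdot2N\cdot\frac LN\cdot\frac1{LN}=2\delta.$$
So (i) fails with probability at most $3\delta$.

By \eqref{steps}, the mean number of indices of $[0,2N)$ which change at some step is at most $2J$. So (ii) fails with probability at most $\delta$.

\smallskip
{\it 3) Conclusion.} Define
$$b_\delta(\alpha)=\liminf_{n\to\infty}\frac1n\sum_{r<n}\mu\{x\text{ not good at scale }2^r\}.$$
By 1), 2) and Fatou's lemma, $\int b_\delta(\alpha)\,d\alpha\le5\delta$. Let $\delta$ run through the powers of $1/2$. The sum of the corresponding functions $b_\delta$ is integrable, so $b_\delta(\alpha)\to0$ for almost every $\alpha$.

Take such an $\alpha$, totally irrational and satisfying \eqref{G}. If $\sim$ were congruence modulo $H$, then Proposition \ref{slow} and Lemma \ref{jump} would give
$$(1-d\gamma)^2/5\le\delta+b_\delta(\alpha)$$
for all these $\delta$. This is impossible.
\end{proof}

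\begin{exs}
a) Let $P_1,\dots,P_d$ be any polytopes in the unit cube, and $\Phi=(1_{P_j}-\mu(P_j))_{j\le d}$. Then $\tilde T$ is ergodic on $X\times G$ for almost every $\alpha$. If the polytopes are disjoint and $1,\mu(P_1),\dots,\mu(P_d)$ are rationally independent, then $G=\R^d$.

b) The same holds for one or two convex sets in any dimension, and for three convex sets in $\T^2$.
\end{exs}

\subsection{The triangle $\Delta_0$}

Theorem \ref{step} applies to $\Delta_0$ for almost every $\alpha$. We can also treat an explicit set of rotations.

\begin{thm}\label{triangle}
Let $\alpha\in\T^2$ be totally irrational. If one of the numbers $\alpha_1$, $\alpha_2$, $\alpha_1-\alpha_2$ is in $\Bad$, then the skew product defined by $\varphi=1_{\Delta_0}-\frac12$ is ergodic on $\T^2\times\frac12\Z$.
\end{thm}
\begin{proof}
Here $G_0=\Z$ and $\chi(v)=\pm1$, so by Lemma \ref{quot} it suffices to show that $1\in H$. Suppose not. Then congruence modulo $H$ on $V=\{\pm\frac12\}$ is equality.

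Let $\psi(t)=\{t\}-\frac12$ and $(y_1,y_2,y_3)=(-x_1,x_2,x_1-x_2)$. The identity for $1_{\Delta_0}$ noted in \cite[Section 2]{CC} reads
$$\varphi=\psi(y_1)+\psi(y_2)+\psi(y_3)\quad\text{a.e.},\qquad y_1+y_2+y_3=0.$$
Any two of the $y_i$ are coordinates on $\T^2$, and $T$ adds a constant $\beta_i$ to $y_i$. By symmetry we may suppose that $\beta_1\in\Bad$. Then, for some $b>0$ and all $n$, any $n$ consecutive multiples of $\beta_1$ are $b/n$-separated and meet every arc of length $1/(bn)$ (cf. \cite[Lemma 3.3]{CC}).

Fix $\delta\in(0,1)$. Put $L=2/(b\delta)$ and $K=4L/\delta$, and take $J>2L\max(1/b,1/\delta)$. Let $u_j$ be the translation which adds $t_j=jL/(JN)$ to $y_1$, fixes $y_2$, and subtracts $t_j$ from $y_3$. For almost every $x$, the index $k$ changes at step $j$ if and only if exactly one of
$$y_1+k\beta_1+t,\qquad y_3+k\beta_3-t$$
crosses an integer as $t$ runs from $t_{j-1}$ to $t_j$.

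Let $N$ be large, so that $\Card I_N\ge\delta N/2$. By the choice of $L$, the first expression crosses an integer for some $k\in I_N$ at some step $j$, and we can choose $k$ and $j$ as functions of $y_1$. The length $L/(JN)$ of a step is less than $b/(2N)$, so no other index of $[0,2N)$ does so at this step. As $y_3$ is independent of $y_1$, the probability that the second expression crosses an integer at this step, for some index of $[0,2N)$, is at most $2L/J\le\delta$. So (i) fails on a set of measure at most $\delta$.

The mean total number of crossings for the indices of $[0,2N)$ is $4L$. So (ii) also fails on a set of measure at most $\delta$. By Lemma \ref{jump}, $\limsup w_N\le3\delta$ for some $B$ and $\theta$. For small $\delta$ this contradicts Proposition \ref{all}.
\end{proof}

\section{\bf Appendix}

\subsection{Small divisors}

\begin{lem}\label{divisors}
Let $\alpha$ be totally irrational and $D\ge1$. The numbers $\|h\cdot\alpha\|$, for $h\in\Z^\rho$ and $0<|h|\le D$, lie in at most $\rho+1$ intervals $[\delta_i,C_\rho D^{\rho+1}\delta_i]$, where $\delta_i>0$ and $C_\rho$ depends only on $\rho$.
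\end{lem}
\begin{proof}
Take $\alpha\in[0,1)^\rho$. To each $h$ associate $v(h)=(h,p)\in\Z^{\rho+1}$ with $|h\cdot\alpha-p|=\|h\cdot\alpha\|$. Its entries are bounded by $\rho D+1$. List these vectors by increasing value of $\|h\cdot\alpha\|$, and keep those which are not in the linear span of their predecessors. This gives $v_1,\dots,v_r$, with $r\le\rho+1$, and values $0<\delta_1\le\dots\le\delta_r$.

Given $h$, let $v_i$ be the last kept vector which does not come after $v(h)$. Then $\|h\cdot\alpha\|\ge\delta_i$, and $v(h)$ is a linear combination of $v_1,\dots,v_i$. Apply Cramer's rule to a non-zero minor of order $i$, which is an integer. It shows that the coefficients are at most $i!\,(\rho D+1)^i$ in absolute value. Hence $\|h\cdot\alpha\|\le i\cdot i!\,(\rho D+1)^i\delta_i$.
\end{proof}

\subsection{Proof of Lemma \ref{growth}}

We treat each component of $\Phi$ separately, and denote its Fourier coefficients by $c_h$. Suppose that $\sum|c_h|^p<\infty$ for some $p\in(1,2]$, and let $1-1/p<\gamma<1$. Then
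$$\|\Phi_n\|_2^2\le\sum_{h\ne0}|c_h|^2\min(n,\|h\cdot\alpha\|^{-1})^2\le n^{2\gamma}\sum_{h\ne0}\frac{|c_h|^2}{\|h\cdot\alpha\|^{2(1-\gamma)}}.$$
The last series, raised to the power $p/2\le1$, is at most $\sum|c_h|^p\|h\cdot\alpha\|^{-p(1-\gamma)}$. This is an integrable function of $\alpha$, since $p(1-\gamma)<1$. So $\|\Phi_n\|_2=O(n^\gamma)$ for almost every $\alpha$.

a) Take $p=2$.

b) As $\Phi$ is bounded, $\|\Phi(\cdot+u)-\Phi\|_2^2\le C|u|^s$. Parseval's formula with $u=e_i/(3\cdot2^j)$, $1\le i\le\rho$, gives
$$\sum_{2^j\le|h|<2^{j+1}}|c_h|^2\le C2^{-js}.$$
By H\"older's inequality, $\sum|c_h|^p<\infty$ for $p>2\rho/(\rho+s)$. So any $\gamma>(\rho-s)/(2\rho)$ is admissible, and $(\rho-s)/(2\rho)<1/d$ by hypothesis.

c) It suffices to show that the coefficients of $f1_P$ are in $\ell^p$ for every $p\in(1,2]$. We may take $f$ with compact support. Since $k>\rho/2$, its Fourier transform is in $L^1\cap L^2\subset L^p(\R^\rho)$. By the theorem of M. Riesz on the Hilbert transform, multiplication by the indicator of a half-space preserves this $L^p$ property. Hence $F=\widehat{f1_P}\in L^p(\R^\rho)$.

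Let $\chi$ be a smooth function with compact support, equal to $1$ on $P$. Then $F=F*\hat\chi$, and
$$\sum_{h\in\Z^\rho}|F(h)|^p\le\|\hat\chi\|_1^{p-1}\int|F(\xi)|^p\sum_{h\in\Z^\rho}|\hat\chi(h-\xi)|\,d\xi<\infty.$$
The numbers $F(h)$ are the Fourier coefficients of $f1_P$. \qed

\end{document}
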